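# Model Checking as Program Verification by Structural Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Bruni, Ranzato and Rigo translate formulae of ACTL and of the universal single-variable μ-calculus into programs of the language MOKA. Their main theorem states that each such program keeps exactly the inputs that violate the formula. For the μ-calculus, their proof goes through an auxiliary translation, a tableau system and a transfer back to the original translation. We prove the whole theorem by one structural induction on the original translation. The invariant lets a program record the current state as visited, provided that the set of visited states stays in a prescribed family. With this invariant, least fixpoints need only an elementary form of Winskel's reduction lemma, which we prove in a few lines.

## 1 Introduction

Compiling a temporal formula into a program makes program analysis available for model checking. Baldan, Bruni, Ranzato and Rigo [1] follow this route with MOKA, a language whose programs search a finite transition system for violations. Their results on model checking by abstract interpretation and by local completeness logic rest on one correctness theorem [1, Theorem 4.1]: the program of a formula discards the inputs that satisfy the formula and returns the others unchanged.

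**Contribution.** We give a short proof of this theorem. The proof in [1] treats ACTL by one induction and the μ-calculus in three further stages:

- it introduces a second encoding, into an extended language;
- it relates that encoding to a variant of the Stirling–Walker tableaux [9], relying on their soundness and completeness;
- it transfers the result to the first encoding.

We need none of these stages. One induction on formulae covers both logics, and it assumes only the basic facts on fixpoints recalled in § 2. It also applies to a somewhat larger fragment, in which greatest fixpoints may have free variables.

**Methodology (and a toy example).** A MOKA program carries a current state and a *history*, that is, a set of visited states. The program for a least fixpoint $\mu x.\psi$ is a recursive procedure. It reports a violation if the current state is in the history, and it can also add the state to the history and run the program for $\psi$.

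The obstacle to a direct induction is that a recursive call does not restore the history. Take the system $a\to b\to b$ and the formula $\mu x.\Box(x\lor\Box x)$. Starting from $a$, the call for the first occurrence of $x$ is made at $b$ with history $\{a\}$, and it returns with history $\{a,b\}$. The program for $\Box x$ then runs with this larger history.

We therefore prove correctness relative to an arbitrary *family* of histories, which the program must not leave. Singleton families give the theorem. For a least fixpoint, we use a family of histories on which the procedure always gives the same verdicts.

**Synopsis.** The logics are recalled in § 2 and the language in § 3. In § 4 we state the theorem and give the encoding, and § 5 contains the proof. Earlier work is discussed in § 6, and § 7 concludes.

## 2 Background

Let $G$ be a monotone map on a complete lattice. We use two standard facts. First, $G$ has a least and a greatest fixpoint, and $G(y)\le y$ implies $\operatorname{lfp}(G)\le y$ [10]. Second, the transfinite iteration of $G$ from $\bot$, with joins at limit ordinals, is eventually constant with value $\operatorname{lfp}(G)$. Dually, iteration from $\top$ with meets reaches $\operatorname{gfp}(G)$ [3].

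Fix a finite set $\Sigma$ of states and a transition relation $\to$ in which every state has a successor. Each atomic proposition $p$ denotes a set $⟦p⟧\subseteq\Sigma$, and $\neg p$ denotes its complement. Paths are infinite unless they are called finite.

**ACTL.** The formulae are

$$\varphi ::= p\mid\neg p\mid\varphi_1\land\varphi_2\mid\varphi_1\lor\varphi_2\mid \mathsf{AX}\,\psi\mid\mathsf{AG}\,\psi\mid\mathsf{AF}\,\psi\mid\varphi_1\,\mathsf{AU}\,\varphi_2 .$$

Conjunction and disjunction denote intersection and union. A state $\sigma$ satisfies:

- $\mathsf{AX}\,\psi$ if all its successors satisfy $\psi$;
- $\mathsf{AG}\,\psi$ if all states reachable from $\sigma$ in zero or more steps satisfy $\psi$;
- $\mathsf{AF}\,\psi$ if every path from $\sigma$ contains a state satisfying $\psi$;
- $\varphi_1\,\mathsf{AU}\,\varphi_2$ if every path $\sigma=\sigma_0\to\sigma_1\to\cdots$ has an index $k$ with $\sigma_k\models\varphi_2$ and $\sigma_j\models\varphi_1$ for all $j<k$.

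The set of states satisfying $\varphi$ is written $⟦\varphi⟧$.

**Universal μ-calculus.** The formulae of $\mu_\Box$ are

$$\varphi ::= p\mid\neg p\mid\varphi_1\land\varphi_2\mid\varphi_1\lor\varphi_2\mid\Box\psi\mid x\mid\mu x.\psi\mid\nu x.\psi .$$

Here $\Box$ means $\mathsf{AX}$. A valuation $\mathcal V$ maps variables to subsets of $\Sigma$, and $⟦x⟧_{\mathcal V}=\mathcal V(x)$. The formulae $\mu x.\psi$ and $\nu x.\psi$ denote the least and greatest fixpoints of the monotone map $V\mapsto⟦\psi⟧_{\mathcal V[x\mapsto V]}$.

In the single-variable fragment of [1], every fixpoint subformula is closed. We require only that **every subformula of the form $\mu x.\psi$ is closed**. From now on, a *formula* is an ACTL formula or a $\mu_\Box$ formula with this property.

## 3 The Language MOKA

The definitions in this section are those of [1]. A *frame* is a pair $\langle\sigma,\Delta\rangle$ with $\sigma\in\Sigma$ and $\Delta\subseteq\Sigma$. A *stack* is a finite non-empty sequence of frames $s=\langle\sigma,\Delta\rangle::S$. We call $\sigma$ its *current state*, $\Delta$ its *history* and $S$ its *tail*, and we put

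$$s^+\triangleq\langle\sigma,\Delta\cup\{\sigma\}\rangle::S .$$

Note that $s^{++}=s^+$. Let $C$ be the lattice of all sets of stacks. A map $f:C\to C$ is *additive* if it preserves arbitrary unions. Such a map is determined by its values on singletons, and we write $f(s)$ for $f(\{s\})$.

**Definition 3.1 (Basic expressions).** The basic expressions denote the following additive maps, where $s=\langle\sigma,\Delta\rangle::S$:

$$\begin{aligned}
\mathsf{p?}(s)&=\{s\mid\sigma\in⟦p⟧\} & \neg\mathsf{p?}(s)&=\{s\mid\sigma\notin⟦p⟧\}\\
\mathsf{loop?}(s)&=\{s\mid\sigma\in\Delta\} & \mathsf{next}(s)&=\{\langle\tau,\Delta\rangle::S\mid\sigma\to\tau\}\\
\mathsf{add}(s)&=\{s^+\} & \mathsf{reset}(s)&=\{\langle\sigma,\varnothing\rangle::S\}\\
\mathsf{push}(s)&=\{\langle\sigma,\Delta\rangle::s\} & \mathsf{pop}(s)&=\{S\mid S\text{ is non-empty}\}.
\end{aligned}$$

**Definition 3.2 (Programs).** With $\mathsf e$ ranging over basic expressions, programs are given by

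$$\mathsf r::=\mathsf 1\mid\mathsf 0\mid\mathsf e\mid\mathsf r_1;\mathsf r_2\mid\mathsf r_1\oplus\mathsf r_2\mid\mathsf r^*\mid\mathsf X\mid\mu\mathsf X.\mathsf r .$$

They are interpreted in the lattice of monotone maps $C\to C$, ordered pointwise. An environment $\eta$ assigns such a map to each program variable. The programs $\mathsf 1$ and $\mathsf 0$ denote the identity and $\bot=\lambda P.\varnothing$, and

$$\begin{aligned}
⟦\mathsf r_1;\mathsf r_2⟧_\eta&=⟦\mathsf r_2⟧_\eta\circ⟦\mathsf r_1⟧_\eta & ⟦\mathsf r_1\oplus\mathsf r_2⟧_\eta&=⟦\mathsf r_1⟧_\eta\vee⟦\mathsf r_2⟧_\eta\\
⟦\mathsf r^*⟧_\eta&=\textstyle\bigvee_{n\ge0}⟦\mathsf r⟧_\eta^{\,n} & ⟦\mathsf X⟧_\eta&=\eta(\mathsf X)\\
⟦\mu\mathsf X.\mathsf r⟧_\eta&=\operatorname{lfp}(\lambda f.⟦\mathsf r⟧_{\eta[\mathsf X\mapsto f]}).
\end{aligned}$$

Additive maps are closed under composition and arbitrary joins. Hence, by induction on $\mathsf r$ and iteration of least fixpoints, $⟦\mathsf r⟧_\eta$ is additive whenever all values of $\eta$ are. We consider only such environments. Nothing is lost for closed programs, whose semantics does not depend on $\eta$.

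## 4 Formulae as MOKA Programs

Each formula $\varphi$ is assigned a program $\lfloor\overline\varphi\rceil$, defined below, with the following property.

**Theorem 4.1 (Model checking as program verification [1]).** *For every closed formula $\varphi$ and every set $P$ of stacks,*

$$⟦\lfloor\overline\varphi\rceil⟧\,P=\{\langle\sigma,\Delta\rangle::S\in P\mid\sigma\not\models\varphi\}.$$

**The encoding.** We use the encoding of [1] without change. Each logical variable $x$ has its own program variable $\mathsf X$.

$$\begin{aligned}
\lfloor\overline p\rceil&=\neg\mathsf{p?}\qquad\quad\lfloor\overline{\neg p}\rceil=\mathsf{p?}\qquad\quad\lfloor\overline x\rceil=\mathsf X\\
\lfloor\overline{\varphi_1\land\varphi_2}\rceil&=\lfloor\overline{\varphi_1}\rceil\oplus\lfloor\overline{\varphi_2}\rceil\\
\lfloor\overline{\varphi_1\lor\varphi_2}\rceil&=\lfloor\overline{\varphi_1}\rceil;\lfloor\overline{\varphi_2}\rceil\\
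\lfloor\overline{\Box\psi}\rceil=\lfloor\overline{\mathsf{AX}\,\psi}\rceil&=\mathsf{push};\mathsf{next};\lfloor\overline\psi\rceil;\mathsf{pop}\\
\lfloor\overline{\mathsf{AG}\,\psi}\rceil&=\mathsf{push};\mathsf{next}^*;\lfloor\overline\psi\rceil;\mathsf{pop}\\
\lfloor\overline{\mathsf{AF}\,\psi}\rceil&=\lfloor\overline\psi\rceil;\mathsf{push};\mathsf{reset};(\mathsf{add};\mathsf{next};\lfloor\overline\psi\rceil)^*;\mathsf{loop?};\mathsf{pop}\\
\lfloor\overline{\varphi_1\,\mathsf{AU}\,\varphi_2}\rceil&=\lfloor\overline{\varphi_2}\rceil;\mathsf{push};\mathsf{reset};(\mathsf{add};\mathsf{next};\lfloor\overline{\varphi_2}\rceil)^*;(\mathsf{loop?}\oplus\lfloor\overline{\varphi_1}\rceil);\mathsf{pop}\\
\lfloor\overline{\nu x.\psi}\rceil&=\mu\mathsf X.\lfloor\overline\psi\rceil\\
\lfloor\overline{\mu x.\psi}\rceil&=\mathsf{push};\mathsf{reset};\big(\mu\mathsf X.(\mathsf{loop?}\oplus(\mathsf{add};\lfloor\overline\psi\rceil))\big);\mathsf{pop}
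\end{aligned}$$

**Remark 4.2 (Nested least fixpoints).** The restriction on $\mu$-subformulae cannot simply be dropped. On the system $a\to b\to b$ with $⟦p⟧=\{b\}$, the state $a$ satisfies $\mu x.(p\lor\Box\,\mu y.x)$. The inner program, however, calls $\mathsf X$ immediately after $\mathsf{add}$. The test $\mathsf{loop?}$ then succeeds, and $a$ is reported as a violation.

## 5 Correctness of the Encoding

Given a family $\mathcal D\subseteq\mathcal P(\Sigma)$, a *$\mathcal D$-stack* is a stack whose history belongs to $\mathcal D$. Its tail is arbitrary.

**Definition 5.1 (Checking on a family).** An additive map $f$ *checks $V\subseteq\Sigma$ on $\mathcal D$* if, for every $\mathcal D$-stack $s$ with current state $\sigma$:

- **(C1)** every element of $f(s)$ is a $\mathcal D$-stack and equals $s$ or $s^+$;
- **(C2)** $f(s)=\varnothing$ if and only if $\sigma\in V$.

The definition has three immediate consequences.

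- **(join)** If each $f_i$ checks $V_i$ on $\mathcal D$, then $\bigvee_i f_i$ checks $\bigcap_iV_i$ on $\mathcal D$. In particular, $\bot$ checks $\Sigma$.
- **(seq)** If $f_1$ and $f_2$ check $V_1$ and $V_2$ on $\mathcal D$, then $f_2\circ f_1$ checks $V_1\cup V_2$ on $\mathcal D$. This holds because $f_1(s)$ consists of $\mathcal D$-stacks with the same current state as $s$, and $s^{++}=s^+$.
- **(filter)** If $f$ checks $V$ on every family, then $f(s)=\{s\mid\sigma\notin V\}$ for every stack $s=\langle\sigma,\Delta\rangle::S$. To see this, take $\mathcal D=\{\Delta\}$: if $s^+$ is a $\mathcal D$-stack, then $s^+=s$.

For least fixpoints we use the following form of Winskel's reduction lemma [11].

**Lemma 5.2 (Reduction).** *Let $F:\mathcal P(\Sigma)\to\mathcal P(\Sigma)$ be monotone, and put $W(\Delta)\triangleq\operatorname{lfp}(\lambda V.\,F(V)\setminus\Delta)$.*

1. *If $\sigma\notin\Delta$, then $\sigma\in W(\Delta)$ if and only if $\sigma\in F(W(\Delta\cup\{\sigma\}))$.*
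2. *If $\sigma\notin W(\Delta)$, then $W(\Delta\cup\{\sigma\})=W(\Delta)$.*

*Proof.* There is nothing to prove if $\sigma\in\Delta$. Let $\sigma\notin\Delta$ and $U=W(\Delta\cup\{\sigma\})$, so that $U\subseteq W(\Delta)$. If $\sigma\in F(U)$, then $\sigma\in F(W(\Delta))\setminus\Delta=W(\Delta)$. If $\sigma\notin F(U)$, then $U=F(U)\setminus\Delta$. By leastness $W(\Delta)=U$, and this set does not contain $\sigma$. The two cases together give both items. ∎

**Proposition 5.3 (Invariant).** *Let $\varphi$ be a formula and $\mathcal D$ a family. Suppose that $\eta(\mathsf X)$ checks $\mathcal V(x)$ on $\mathcal D$ for every free variable $x$ of $\varphi$. Then $⟦\lfloor\overline\varphi\rceil⟧_\eta$ checks $⟦\varphi⟧_{\mathcal V}$ on $\mathcal D$.*

*Proof.* We use induction on $\varphi$, for all $\mathcal D$, $\eta$ and $\mathcal V$ at once.

**($\varphi=p$, $\neg p$, $x$, $\varphi_1\land\varphi_2$ or $\varphi_1\lor\varphi_2$)** Literals are immediate, and the variable case is the hypothesis. Conjunction is (join) and disjunction is (seq).

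**($\varphi=\Box\psi$, $\mathsf{AX}\,\psi$ or $\mathsf{AG}\,\psi$)** From a $\mathcal D$-stack $s=\langle\sigma,\Delta\rangle::S$, the program $\mathsf{push};\mathsf{next}$ produces the $\mathcal D$-stacks $\langle\tau,\Delta\rangle::s$ with $\sigma\to\tau$. By induction, $\lfloor\overline\psi\rceil$ has an output on such a stack exactly when $\tau\notin⟦\psi⟧_{\mathcal V}$, and each output has tail $s$. After $\mathsf{pop}$, the result is therefore $\{s\}$ if some successor violates $\psi$, and $\varnothing$ otherwise. For $\mathsf{AG}$, replace $\mathsf{next}$ by $\mathsf{next}^*$ and successors by reachable states.

**($\varphi=\varphi_1\,\mathsf{AU}\,\varphi_2$ or $\mathsf{AF}\,\varphi_2$)** The subformulae contain no variables, so by induction (filter) applies to their programs. From $s=\langle\sigma,\Delta\rangle::S$, the program up to and including the star thus produces exactly the stacks

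$$\langle\sigma_n,\{\sigma_0,\dots,\sigma_{n-1}\}\rangle::s,$$

where $n\ge0$ and $\sigma=\sigma_0\to\dots\to\sigma_n$ is a finite path outside $⟦\varphi_2⟧$. For $\mathsf{AU}$, the final result is $\{s\}$ if some such path ends in a repeated state or in a state violating $\varphi_1$. Otherwise it is $\varnothing$.

A finite path with one of these endings exists exactly when $\sigma\not\models\varphi$. Given one, extend it by repeating its cycle in the first case, and arbitrarily in the second. The resulting path violates the until condition. Conversely, take a path that violates the condition. If it never meets $⟦\varphi_2⟧$, it repeats a state, because $\Sigma$ is finite. Otherwise it violates $\varphi_1$ strictly before it first meets $⟦\varphi_2⟧$. For $\mathsf{AF}$, omit the alternatives that involve $\varphi_1$.

**($\varphi=\nu x.\psi$)** Iterate the two fixpoints together. Start from $f_0=\bot$ and $V_0=\Sigma$, and put

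$$f_{i+1}=⟦\lfloor\overline\psi\rceil⟧_{\eta[\mathsf X\mapsto f_i]},\qquad V_{i+1}=⟦\psi⟧_{\mathcal V[x\mapsto V_i]}.$$

At limit ordinals take the join of the $f_i$ and the intersection of the $V_i$. Then every $f_i$ checks $V_i$ on $\mathcal D$, by the induction hypothesis for $\psi$ at successors and by (join) elsewhere. For large enough $i$, we have $f_i=⟦\lfloor\overline\varphi\rceil⟧_\eta$ and $V_i=⟦\varphi⟧_{\mathcal V}$.

**($\varphi=\mu x.\psi$)** Put $F(V)=⟦\psi⟧_{\mathcal V[x\mapsto V]}$ and $B(f)=⟦\lfloor\overline\psi\rceil⟧_{\eta[\mathsf X\mapsto f]}$, and let $W$ be as in Lemma 5.2. No variable other than $x$ is free in $\psi$. So, for *every* family $\mathcal E$, the induction hypothesis gives

$$f\text{ checks }V\text{ on }\mathcal E\quad\Longrightarrow\quad B(f)\text{ checks }F(V)\text{ on }\mathcal E.\tag{1}$$

The recursive part of $\lfloor\overline\varphi\rceil$ denotes $R=\operatorname{lfp}(G)$, where $G(f)=\mathsf{loop?}\vee(B(f)\circ\mathsf{add})$. Thus

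$$R(s)=\mathsf{loop?}(s)\cup B(R)(s^+).\tag{2}$$

We first bound the outputs of $R$. The map $\mathsf{add}$ checks $\varnothing$ on $\mathcal P(\Sigma)$, so (1) and (C1) give $B(\mathsf{add})(s^+)\subseteq\{s^+\}$. Also $\mathsf{loop?}(s)\subseteq\{s^+\}$, since the test succeeds only when $s=s^+$. Hence $G(\mathsf{add})\le\mathsf{add}$, and therefore

$$R(s)\subseteq\{s^+\}\quad\text{for every stack }s.\tag{3}$$

Next we show that, for every stack $s=\langle\sigma,\Delta\rangle::S$,

$$R(s)=\varnothing\iff\sigma\in W(\Delta).\tag{4}$$

We use induction on $|\Sigma\setminus\Delta|$. If $\sigma\in\Delta$, both sides are false. Otherwise, put $\Gamma=\Delta\cup\{\sigma\}$ and

$$\mathcal E=\{\Theta\subseteq\Sigma\mid\Gamma\subseteq\Theta\text{ and }W(\Theta)=W(\Gamma)\}.$$

We claim that $R$ checks $W(\Gamma)$ on $\mathcal E$. Let $t$ be a stack with current state $\tau$ and history $\Theta\in\mathcal E$. Since $\Theta\supsetneq\Delta$, statement (4) already holds for $t$, which gives (C2). If $R(t)\neq\varnothing$, then $R(t)=\{t^+\}$ by (3), and $\tau\notin W(\Theta)$ by (4). Lemma 5.2(2) then shows that $\Theta\cup\{\tau\}\in\mathcal E$, which gives (C1).

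By (1), the map $B(R)$ checks $F(W(\Gamma))$ on $\mathcal E$. Since $s^+$ is an $\mathcal E$-stack, equation (2) and Lemma 5.2(1) yield

$$R(s)=\varnothing\iff B(R)(s^+)=\varnothing\iff\sigma\in F(W(\Gamma))\iff\sigma\in W(\Delta).$$

This proves (4).

Finally, $\mathsf{push};\mathsf{reset}$ turns $s$ into $\langle\sigma,\varnothing\rangle::s$. By (3) and (4), applying $R$ and then $\mathsf{pop}$ gives $\{s\mid\sigma\notin W(\varnothing)\}$. As $W(\varnothing)=\operatorname{lfp}(F)=⟦\varphi⟧_{\mathcal V}$, both (C1) and (C2) hold. ∎

*Proof of Theorem 4.1.* For closed $\varphi$, the hypothesis of Proposition 5.3 is vacuous. So $⟦\lfloor\overline\varphi\rceil⟧$ checks $⟦\varphi⟧$ on every family. Now (filter) gives the theorem for singletons, and additivity gives it for every $P$. ∎

The same argument covers an open formula under a valuation $\mathcal V$, provided that each free variable is interpreted by $\eta(\mathsf X)(s)=\{s\mid\sigma\notin\mathcal V(x)\}$. Indeed, this map checks $\mathcal V(x)$ on every family.

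## 6 Related Work

The language, the encoding and Theorem 4.1 are due to Baldan, Bruni, Ranzato and Rigo [1], whose extended version contains the only earlier proof of the full theorem known to us. An earlier form of the approach, centred on ACTL, appears in Rigo's thesis [8]. Cook, Koskinen and Vardi [2] give a different reduction of branching-time verification to program analysis.

Our ACTL cases are the path arguments of [1] in shorter form. The additivity argument and the comparison of approximants for $\nu$ also appear there. What we add is Definition 5.1 and the direct treatment of $\mu$ that it permits.

Definition 5.1 also settles a point that the tableau argument in [1] passes over. The induction hypothesis there says that the program of every subformula returns its input or nothing. The program of a variable can, however, return $s^+\ne s$, as the example in § 1 shows. Condition (C1) allows this, and Lemma 5.2(2) shows that it is harmless.

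Tagging a fixpoint with a set of visited states is Winskel's idea [11], which builds on Kozen's work [7] and gives an alternative account of local model checking [9]. Lemma 5.2(1) is the complemented, one-state instance of his reduction lemma. Tags for least fixpoints are studied further by Gurov and Kapron [5]. Lemma 5.2(2) is the familiar principle that assuming an already established fact changes nothing. It is a special case of the compositionality of parameterised coinduction [6]. The same principle underlies the membership algorithms of Gapeyev, Levin and Pierce [4] that pass assumption sets from one recursive call to the next. We claim no novelty for Lemma 5.2.

## 7 Conclusion and Future Work

The MOKA encoding can be proved correct directly from the denotational semantics, once the induction is stated relative to a family of histories. The proof also identifies the recursive procedure for a least fixpoint on every input: by (3) and (4), it returns $s^+$ when $\sigma\notin W(\Delta)$, and nothing otherwise.

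**Future Work.** Finiteness of $\Sigma$ is used twice: to find a repeated state in the cases $\mathsf{AU}$ and $\mathsf{AF}$, and in the induction proving (4). Closedness of $\mu$-subformulae is used only in (1). An encoding for infinite systems, or for unrestricted nesting of fixpoints, would have to replace these steps.
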